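\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Optimal Hop-Spanners for String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every intersection graph of $n$ curves in the plane has a $5$-hop spanner of size $O(n)$, and that $4$ hops do not suffice for linear size, even for axis-parallel segments. More strongly, for every $\eps>0$, some subgraph with $O(n)$ edges stretches each distance $d$ to at most $(1+\eps)d+4$. This holds for intersection graphs of connected regions in any graph that excludes a fixed minor. Along the way, we show that every such intersection graph is quasi-isometric to a minor of its host graph.

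For $3$ hops, we show that the worst-case spanner size of string graphs is $\Theta(n\log n/\log\log n)$. This settles a problem of Bhore, Chan, Huang, Smorodinsky, and T\'oth.
\end{abstract}

\section{Introduction}

A \emph{$t$-hop spanner} of an unweighted graph $G$ is a subgraph in which the ends of every edge of $G$ are at distance at most $t$. Its \emph{size} is its number of edges. Because there are dense graphs of large girth, no constant $t$ guarantees linear size in general graphs. We ask for the smallest $t$ that does so for intersection graphs in the plane.

A \emph{string graph} is an intersection graph of curves in the plane. The class includes the intersection graphs of disks, rectangles, segments, and convex bodies. We mostly work in a wider setting. A \emph{region} of a finite \emph{host graph} $H$ is a nonempty vertex set that induces a connected subgraph. A \emph{region intersection graph} over $H$ has regions as its vertices, and two regions are adjacent if they share a vertex of $H$. The string graphs are exactly the region intersection graphs over planar hosts~\cite{Lee}.

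\paragraph{Previous work.}
Conroy and T\'oth~\cite{CT} asked whether disks or rectangles have linear-size spanners with constantly many hops. Chan and Huang~\cite{CH} showed that string graphs have $3$-hop spanners of size $O(n\log^3n)$, $7$-hop spanners of size $O(n\log\log n)$, and $O_k(1)$-hop spanners of size $O(n\alpha_k(n))$, where $\alpha_k$ is the $k$-th inverse Ackermann function. Bhore et al.~\cite{BCHST} studied $2$ and $3$ hops in higher dimensions. Their fourth open problem asks for the right $3$-hop bound for string graphs, between $\Omega(n)$ and $O(n\log^3n)$.

Davies~\cite{Dav} and Chang, Conroy, Tan, and Zheng~\cite{CCTZ} proved that the metric of a string graph is within a constant factor of a planar metric. This gives linear size for a large constant number of hops. Small constants were known for special string graphs, such as unit disk graphs~\cite{CT} and chordal graphs. Chordal graphs have $3$-hop spanners of size $O(n\log n)$, and linear-size spanners with $5$ hops~\cite{PS} and even with additive error $4$~\cite{CDY}.

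\subsection{New results}

\begin{table}[ht]\centering
\begin{tabular}{llll}
Hops & Previous upper bound & New upper bound & New lower bound\\\hline
3 & $O(n\log^3n)$ & $O(n\log n/\log\log n)$ & $\Omega(n\log n/\log\log n)$ ($\ast$)\\
4 & $O(n\log^3n)$ & $O(n\log n/\log\log n)$ & $\omega(n)$ ($\ast\ast$)\\
5, 6 & $O(n\log^3n)$ & $O(n)$ ($\dag$) &\\
7 & $O(n\log\log n)$ & $O(n)$ ($\dag$) &\\\hline
\end{tabular}
\caption{Spanner sizes for string graphs. Two hops require $\Omega(n^2)$ edges, as $K_{n,n}$ shows. Bound ($\ast$) holds for convex polygons, and ($\ast\ast$) for axis-parallel segments. The bounds ($\dag$) hold over all hosts that exclude a fixed minor.}
\end{table}

Our main theorem gives more than a bound on the number of hops.

\begin{theorem}\label{thm:main}
For all $h$ and $\eps>0$, every $n$-vertex region intersection graph $G$ over a $K_h$-minor-free host has a subgraph $G'$ with $O_{h,\eps}(n)$ edges such that
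\[
d_{G'}(u,v)\le(1+\eps)\,d_G(u,v)+4\qquad\text{for all }u,v.
\]
In particular, every string graph has a $5$-hop spanner of size $O(n)$.
\end{theorem}

Neither the additive term $4$ nor the number of hops can be lowered (Theorem~\ref{thm:lb4}). We also determine the optimal size for $3$ hops (Theorems~\ref{thm:3hop} and~\ref{thm:lb3}). The upper bound improves even on the $O(n\log n)$ bounds known for rectangles and for fat convex bodies in the plane~\cite{CH,CT}. Finally, the partition used for Theorem~\ref{thm:main} extends the theorem of Davies and of Chang et al.\ from planar hosts to all hosts with an excluded minor (Theorem~\ref{thm:qi}). We are not aware of an earlier proof of this extension. The constants hidden in Theorems~\ref{thm:main} and~\ref{thm:qi} are very large.

The proof of Theorem~\ref{thm:main} alternates between two steps: cover the graph by sets of bounded diameter, and delete a bounded number of balls of radius $2$ from each set. This is modeled on the splitter game of Grohe, Kreutzer, and Siebertz~\cite{GKS} for sparse graphs. The main point is that, although our graphs may be dense, few vertices survive a bounded number of rounds. Otherwise we find a $K_{h,h}$ minor in the host.

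In the upper bounds we assume that $G$ is connected, since its components can be treated separately. We also assume that every host vertex lies in some region.

\section{An Upper Bound for 3 Hops}

We first find a tree decomposition whose bags are dominated by a few shortest paths. The proof adapts the tripod decomposition of planar graphs~\cite{DJMMUW} to paths that may cross each other.

\begin{lemma}\label{lem:tripod}
Every connected string graph $G$ has a tree decomposition with the following property. For each node $x$ there is a union $K_x$ of at most $12$ shortest paths of $G$ such that every vertex in the bag of $x$ is within distance $1$ of $K_x$.
\end{lemma}
\begin{proof}
We may assume that the host $H$ is a plane triangulation, since adding host edges does not change $G$. Fix $z_0\in V(H)$. For each $z\in V(H)$, choose a path $\gamma(z)$ in $H$ from $z$ to $z_0$ that is covered by the regions of one shortest path of $G$.

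We build a rooted tree. Each node $x$ has connected sets $S_x\subseteq D_x\subseteq V(H)$, and its children correspond to the components of $D_x\setminus S_x$. At the root, $D_x=V(H)$ and $S_x=\{z_0\}$. At any other node, let $X_1,\dots,X_k$ be the sets $S_y$ of proper ancestors that are adjacent to $D=D_x$. We will make $S_x$ adjacent to all of them. By induction the $X_i$ are then pairwise adjacent, so $k\le3$ because $H$ has no $K_5$ minor.

Give color $i$ to $X_i$ and to every $z\in D$ for which the first vertex of $\gamma(z)$ outside $D$ lies in $X_i$. We claim that some $k$-clique meets $D$ and carries all $k$ colors. This is clear for $k=1$. For $k=2$, follow a path from $X_1$ to $X_2$ through $D$.

Let $k=3$. For this paragraph only, add each component of the uncolored vertices to an adjacent $X_i$. No added vertex is adjacent to $D$. Let $Z$ be the component of color $1$ that contains $X_1$, and let $Z'$ be the component of $H-Z$ that contains $X_2\cup X_3$. Both $Z'$ and its complement are connected, so the edges between them form a cycle in the dual graph. Each of these edges has colors $\{1,2\}$ or $\{1,3\}$, and both kinds occur. Hence the cycle passes through two faces with all three colors. If neither face met $D$, we could put a new vertex in each. These two vertices and $D$ would form a $K_{3,3}$ minor with $X_1,X_2,X_3$ in a planar graph. This proves the claim.

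For each vertex $z\in D$ of the clique, take the initial part of $\gamma(z)$ in $D$, and let $S_x$ be the union of these parts. It is connected, adjacent to each $X_i$, and covered by three shortest paths of $G$.

Let the bag of $x$ consist of the regions that meet $D_x$ and are not contained in $D_x\setminus S_x$. If $y$ is the deepest node with $v\subseteq D_y$, then $v$ occurs exactly at $y$ and those descendants $x$ of $y$ with $v\cap D_x\ne\emptyset$. These nodes form a subtree. The sets $S_x$ partition $V(H)$, and two regions sharing a vertex of $S_x$ both occur at $x$. So this is a tree decomposition of $G$. Every region in the bag of $x$ meets $S_x\cup X_1\cup\dots\cup X_k$, which is covered by $12$ shortest paths.
\end{proof}

We now combine stars, as in~\cite{CH}, with a recursion of nonconstant fan-out.

\begin{theorem}\label{thm:3hop}
Every string graph with $n$ vertices has a $3$-hop spanner of size $O(n\log n/\log\log n)$.
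\end{theorem}
\begin{proof}
Fix the decomposition of Lemma~\ref{lem:tripod}, and let $b=\lceil\sqrt{\log n}\rceil+1$. To \emph{attach} a vertex $u$ to a node $x$ means to add a shortest path from $u$ to every vertex of $K_x$ within distance $2$ of $u$. This adds $O(1)$ edges, because a shortest path has at most five such vertices.

We span the edges of $G[U]$ recursively, starting with $U=V(G)$. Assign each vertex of $U$ to one node at which it occurs. Mark at most $b$ nodes so that at most $|U|/b$ vertices are assigned to each component of the unmarked nodes. Then close the marked set under lowest common ancestors. Now at most $2b$ nodes are marked, and each unmarked component has at most two marked neighbors.

Call $u\in U$ \emph{long} if it occurs at a marked node, and attach it to all marked nodes. Every other vertex of $U$ occurs in just one unmarked component. Attach it to the marked neighbors of that component. Recurse on these vertices, separately for each component.

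An edge of $G[U]$ with no long end is passed to a recursive call. If $uv$ is an edge and $v$ is long, then $v$ occurs at a marked node $x$ to which both $u$ and $v$ are attached. Some vertex of $K_x$ is within distance $1$ of $v$ and $2$ of $u$, which gives the required path.

A vertex is long at most once, at cost $O(b)$, and costs $O(1)$ on each of the other $O(\log_bn)$ levels.
\end{proof}

\section{Upper Bounds for 5 Hops}

In this section $H$ is $K_h$-minor-free. After deleting edges, we may assume that every edge of $H$ lies inside some region.

A \emph{strand} is a path of $H$ contained in a single region. For a connected set $C\subseteq V(H)$, let $d_C(z,z')$ be the least number of strands in $C$ whose concatenation is a walk from $z$ to $z'$. This is a metric on $C$, and $d_C\ge d_{C'}$ when $C\subseteq C'$. Adjacent vertices have distance $1$. Hence a connected set covered by $k$ balls of radius $r$ has diameter at most $k(2r+1)$.

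\subsection{Partitioning the host}

\begin{lemma}\label{lem:skeleton}
Let $C$ be connected, let $z_0\in Z\subseteq C$ with $|Z|\le h$, and call $d_C(z_0,z)$ the \emph{depth} of $z$. There is a connected set $S$ with $Z\subseteq S\subseteq C$, partitioned into strands, such that for every $a$, at most $2h$ of these strands contain a vertex of depth $a$.
\end{lemma}
\begin{proof}
Start with $S=\{z_0\}$. For each further $z\in Z$, take a shortest sequence of strands from $z_0$ to $z$. The vertices of its $s$-th strand have depth $s-1$ or $s$. Erase cycles to get a path, which splits into at most one subpath of each strand. Add to $S$ the part of this path after its last vertex in $S$.
\end{proof}

We call $S$ a \emph{skeleton} in $C$, and its strands \emph{links}.

We will partition $V(H)$ into a sequence of connected sets called \emph{supernodes}. Each supernode $X$ lies in a connected \emph{domain} $D_X$ and contains a skeleton in $D_X$. We write $d_X$ for $d_{D_X}$. Each supernode is further partitioned into connected \emph{parts}, and its links are among these parts.

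A part $Q$ of $X$ is \emph{$\rho$-anchored} at a link $\sigma$ of $X$ if there is a sequence $Q=Q_0,\dots,Q_s=\sigma$ of parts of $X$, each adjacent to the next, with
\[
\sum_{j=0}^s\big(\operatorname{diam}_{d_X}(Q_j)+1\big)\le\rho .
\]
A supernode $X$ is \emph{visible} from a vertex $z$ if some strand from $z$ reaches $X$ and avoids all supernodes earlier than $X$.

The next lemma is a version for strands of the buffered cop decomposition of Chang et al.~\cite{CCLMST}, which builds on~\cite{AGGNT}. The recursion is theirs. They enlarge supernodes by assigning vertices to the nearest one, which need not give connected sets in the metrics $d_C$. We replace that step.

\begin{lemma}\label{lem:partition}
For some $\rho=\rho(h)$, there is such a partition in which:
\begin{enumerate}
\item[(a)] every part is $\rho$-anchored;
\item[(b)] a connected set that meets $X$ and no earlier supernode lies in $D_X$;
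\item[(c)] fewer than $h$ supernodes are visible from any vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
A recursive call receives a component $C$ of the unassigned vertices and a set $\mathcal P$ of \emph{pending} supernodes. We start with $(V(H),\emptyset)$. We say that $C$ \emph{sees} the supernodes adjacent to it. Supernodes are ordered by time of creation. A call performs one of two steps.
\begin{enumerate}
\item If $\mathcal P=\emptyset$, create a supernode with domain $C$. It consists initially of a skeleton in $C$ that contains a neighbor of every supernode seen by $C$.

\item Otherwise remove some $X$ from $\mathcal P$. Let $Y_1,\dots,Y_m$, in order, be the supernodes seen by $C$ that are later than $X$. A \emph{tentacle} of $Y_i$ is a strand with its first vertex in $Y_i$ and all others in $C$. Let $Z(i,a)$ be the set of vertices of $C$ on tentacles of $Y_i$ whose first vertex has depth $a$ in $D_{Y_i}$. These sets are fixed at the start of the step. The depths in $Z(i,a)$ lie in $[a-1,a+1]$, so $Z(i,a)$ and $Z(i,a')$ are disjoint when $|a-a'|\ge3$.

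Run through $3m$ stages $(i,r)$ in lexicographic order, where $r\in\{0,1,2\}$. In stage $(i,r)$, for each $a\equiv r\pmod 3$, every component of the still unassigned portion of $Z(i,a)$ becomes a part. Following a tentacle backward shows that this part is adjacent to an old part of $Y_i$ or to a part from an earlier stage. Add it to the supernode of that part. By induction this is some $Y_l$ with $l\le i$.
\end{enumerate}
Then recurse on each component $C'$ of what remains of $C$, adding to $\mathcal P$ the supernodes seen by $C$ but not by $C'$. The process ends, since each call shrinks $C$, or keeps $C$ and shrinks $\mathcal P$.

The supernodes seen by $C$ are always connected and pairwise adjacent, so there are at most $h-2$ of them. Their domains contain $C$, and later ones have smaller domains. Along a branch of the recursion, a supernode that stops being seen is never seen again.

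Property (b) holds because all outside neighbors of $D_X$ belong to earlier supernodes.

For (c), let $z$ lie in the supernode $Y$, and let $X\ne Y$ be visible from $z$. Then $X$ is earlier than $Y$, and $D_Y\subseteq D_X$ by (b). It suffices to show that $D_Y$ saw $X$ when $Y$ was created. Otherwise $X$ became pending between the two creations, and was removed from $\mathcal P$ in a call with $C\supseteq D_Y$. On the strand from $X$ to $z$, consider the last vertex outside $C$. Its supernode is seen by $C$. So it is not $X$, and it must be later than $X$. The rest of the strand is therefore a tentacle, and $z$ was assigned in that call. This contradicts $z\in D_Y$.

For (a), let $Y$ be seen by $C$. Let $p$ be the number of supernodes earlier than $Y$ that $C$ sees. Let $e$ be the number of previous steps of type~2 on this branch in which $Y$ was one of the $Y_i$. Each such step removed from $\mathcal P$ a different supernode that was seen when $Y$ was created, so $e\le h-2$. Put
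\[
\varphi(Y)=h(h-p)+e.
\]
This number never decreases along a branch. Within one call, it is smaller for later supernodes. Define
\[
\delta(r)=2h(2r+1)(2r+3),\qquad \rho_0=2,\qquad \rho_{k+1}=\rho_k+3h(\delta(\rho_k)+1).
\]
We maintain that every part of $Y$ adjacent to $C$ is $\rho_{\varphi(Y)}$-anchored. Links are $\rho_0$-anchored, so consider a step of type~2.

Let $r=\rho_{\varphi(Y_i)}$. Every vertex of $Z(i,a)$ is within $d_{Y_i}$-distance $r+1$ of all vertices of some link with depths in $[a-r,a+r]$. There are at most $2h(2r+1)$ such links. So a new part inside $Z(i,a)$ has $d_{Y_i}$-diameter at most $\delta(r)$. If it joins $Y_l$, then $l\le i$, and its $d_{Y_l}$-diameter is at most $\delta(\rho_{\varphi(Y_l)})$. A chain of at most $3h$ new parts of $Y_l$ connects it to an old part of $Y_l$ adjacent to $C$. It is therefore $\rho_{\varphi(Y_l)+1}$-anchored. The step increases $\varphi(Y_l)$, so the invariant is preserved. Thus (a) holds with $\rho=\rho_{h^2+h}$.
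\end{proof}

\subsection{Covers and minors}

\begin{corollary}\label{cor:cover}
For all $h$ and $D$ there are $w$ and $\Delta$ with the following property. Every region intersection graph $G$ over a $K_h$-minor-free host has a family of vertex sets such that every path with at most $D$ edges lies in one of the sets, every vertex lies in at most $w$ sets, and any two members of a set have distance less than $\Delta$ in $G$.
\end{corollary}
\begin{proof}
For each path of $G$ with at most $D$ edges, take the union of its regions. Apply Lemma~\ref{lem:partition} to these larger regions. For such a path, let $X$ be the earliest supernode that meets its union. Assign the path to the anchor of some part of $X$ that the union meets. For each link $\sigma$, let $A_\sigma$ be the set of vertices of the paths assigned to $\sigma$.

Fix a region $u$ and a host vertex $z\in u$. If $u\in A_\sigma$, then the supernode $X$ of $\sigma$ is visible from $z$, and by (a) and (b), all of $\sigma$ is within $d_X$-distance $\rho+1$ of $z$. So $u$ lies in at most $h\cdot2h(2\rho+3)$ sets. Moreover, two members of $A_\sigma$ have distance at most $(2\rho+2)(D+1)+1$ in $G$.
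\end{proof}

The following consequence is not needed for the spanners. For planar hosts it is the theorem of~\cite{Dav,CCTZ}.

\begin{theorem}\label{thm:qi}
For every $h$ there is $c$ with the following property. If $G$ is a connected region intersection graph over a $K_h$-minor-free host $H$, then there are a minor $M$ of $H$ and a map $f\colon V(G)\to V(M)$ such that
\[
c^{-1}d_G(u,v)-c\ \le\ d_M(f(u),f(v))\ \le\ c\,d_G(u,v),
\]
and every vertex of $M$ is within distance $c$ of the image of $f$.
\end{theorem}
\begin{proof}
Obtain $M$ by contracting the parts of Lemma~\ref{lem:partition}, and let $f(u)$ be any part that meets $u$. Two vertices of one part are joined by at most $\rho$ strands, which gives the first inequality. For the other assertions, it suffices to bound the distance in $M$ between parts that meet a common strand.

Call a strand \emph{$k$-deep} if there are $k$ supernodes that are earlier than all those it meets and are visible from each of its vertices. Every strand is $0$-deep, and by (c) none is $h$-deep. By downward induction we find a bound $T_k$ for $k$-deep strands, starting from $T_h=0$.

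Let $P$ be $k$-deep, and let $X$ be the earliest supernode it meets. By (b), $P\subseteq D_X$. So the parts of $X$ that meet $P$ are anchored at no more than $2h(2\rho+3)$ links. Every maximal subpath of $P$ that avoids $X$ is $(k+1)$-deep. Hence each part meeting $P$ is within distance $T_{k+1}+1+\rho$ in $M$ of one of these links. The parts meeting $P$ form a connected set in $M$, so we can take $T_k=2h(2\rho+3)(2T_{k+1}+2\rho+3)$.
\end{proof}

\subsection{The spanner}

Fix $D$, and let $w$ and $\Delta$ be as in Corollary~\ref{cor:cover}. All constants below depend only on $h$ and $D$. We use the following branching process, starting with $B_1=V(G)$. In round $j$, given $B_j$:
\begin{enumerate}
\item Apply Corollary~\ref{cor:cover} to $G[B_j]$, and branch on each nonempty set $A_j$ of the cover. Fix $r_j\in A_j$. For every $t\in A_j$, fix a path $P_j(t)$ from $t$ to $r_j$ in $G[B_j]$. Write it as a sequence of exactly $\Delta$ regions by repeating $r_j$.
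\item Choose a set of $O(1)$ \emph{centers} in $V(G)$, as described below. Let $B_{j+1}$ be the set of members of $A_j$ whose distance in $G$ from every center is more than $2$.
\end{enumerate}

Consider one branch $B_1\supseteq A_1\supseteq B_2\supseteq\cdots$. A region of $G$ is \emph{alive} in round $j$ if it intersects some member of $B_j$, and \emph{dead} otherwise. Dead regions stay dead. A region that intersects a center of round $j$ is dead in round $j+1$. This is the reason for the radius $2$.

A sequence of rounds $I=(i_1<\dots<i_k)$ with $i_k\le j$ is \emph{stable} for $t\in A_j$ if, for every $a<k$, each region of $P_{i_a}(t)$ that is dead in round $j$ was already dead in round $i_{a+1}$.

For a sequence $I$ of length $h$, let $Q_I(t)$ be the set of regions on $P_{i_1}(t),\dots,P_{i_h}(t)$. Define a digraph $\Gamma_I$ on the vertices $t\in A_j$ for which $I$ is stable. It has an arc $t'\to t$ if some region of $Q_I(t')$ intersects a region of $Q_I(t)$ that is alive in round $j$. Every vertex has a loop, since $t$ itself is alive.

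\begin{lemma}\label{lem:ramsey}
There is a constant $s$ such that among any $s$ vertices of $\Gamma_I$, two distinct ones are joined by an arc.
\end{lemma}
\begin{proof}
Suppose that $s$ vertices have no such arc, and order them. Write $t[a,p]$ for the $p$-th region of $P_{i_a}(t)$. Color each pair $t<t'$ by the set of tuples $(a,p,b,q)$ for which $t[a,p]$ intersects $t'[b,q]$. If $s$ is large enough, Ramsey's theorem gives $t_0<\dots<t_{h+1}$ with all pairs of the same color $\Pi$.

Let $(a,p,b,q)\in\Pi$. Since there are no arcs, both intersecting regions are dead in round $j$. We claim that $a=b$. If $a<b$, then by stability the first region is disjoint from all members of $B_{i_b}$, while the second region is a member of $B_{i_b}$. The case $b<a$ is symmetric.

Call a position $(a,p)$ \emph{shared} if it is the first or second half of a tuple in $\Pi$. The position $(a,\Delta)$ is shared, because all the paths end at $r_{i_a}$. The position $(a,1)$ is not, because $t$ is alive. Let $p_a\ge2$ be least with $(a,p_a)$ shared. For $1\le k\le h$, put
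\[
Y_k=\bigcup_{a=1}^h\ \bigcup_{p<p_a}t_k[a,p].
\]
This is a connected subset of the host. It is disjoint from every region of $Q_I(t_l)$ with $l\ne k$. In particular, the $Y_k$ are pairwise disjoint.

Since $(a,p_a)$ is shared, some region $c_a$ of the form $t_0[a,q]$ or $t_{h+1}[a,q]$ intersects all of $t_1[a,p_a],\dots,t_h[a,p_a]$. It avoids every $Y_k$. For each $k$, take a path inside $t_k[a,p_a]$ from $c_a$ to $Y_k$, and stop just before its first vertex in $Y_k$. Let $W_a$ be the union of $c_a$ and these $h$ paths. Then $W_a$ is connected, disjoint from every $Y_k$, and adjacent to every $Y_k$.

The regions used for $W_a$ lie on paths of round $i_a$ and are dead in round $j$. By stability, they avoid all members of $B_{i_b}$ for $b>a$, and hence they avoid $W_b$. So the sets $W_a$ and $Y_k$ form a $K_{h,h}$ minor of $H$. This contains a $K_h$ minor, a contradiction.
\end{proof}

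\begin{lemma}\label{lem:halve}
There are a set $F$ of $O(n)$ edges of $G$ and a family of vertex sets of total size at most $n/2$ with the following property. Every path of length $\ell\le D$ either lies in one of the sets, or has its ends joined in $F$ by a path of length at most $\ell+4$.
\end{lemma}
\begin{proof}
Put $R=(\Delta+1)^h+1$ and $\eta=1/(2Rw^R)$. We run the process until the sets $A_R$ are formed. They are the required family.

\emph{Choosing the centers.} Consider $A_j$ with $j<R$, and one of the at most $2^R$ sequences $I$ of length $h$. By Lemma~\ref{lem:ramsey} and Tur\'an's theorem, every set of $m$ vertices of $\Gamma_I$ contains one with arcs to at least $m/(2s)$ of them, counting itself. So we can greedily choose $O(1)$ vertices whose arcs reach all but $\eta2^{-R}|A_j|$ vertices of $\Gamma_I$. For each chosen $t'$, make all regions of $Q_I(t')$ centers.

Call $t\in A_j$ \emph{missed} if it is an unreached vertex of some $\Gamma_I$. At most $\eta|A_j|$ vertices are missed. If $t$ is not missed and $I$ is a stable sequence of length $h$ for $t$, then some region of $Q_I(t)$ is alive in round $j$ and dead in round $j+1$.

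\emph{Only missed vertices survive.} Suppose that $t\in A_R$ was not missed in any earlier round of its branch. For each round $j\le R$, we define a sequence $(i_1,\dots,i_k)$ with $k\le h$ that is stable for $t$, starting with $(1)$ in round $1$. Its \emph{profile} is the vector
\[
(\lambda_1,\dots,\lambda_k,\Delta+1,\dots,\Delta+1)\in\{1,\dots,\Delta+1\}^h,
\]
where $\lambda_a$ is the number of terms of $P_{i_a}(t)$ that are alive in round $j$. To pass to round $j+1$, distinguish two cases.
\begin{itemize}
\item Some $\lambda_a$ drops. Take the least such $a$, and keep only $(i_1,\dots,i_a)$.
\item No $\lambda_a$ drops. Then $k<h$, because $t$ was not missed. Append $j+1$ to the sequence.
\end{itemize}
In both cases the new sequence is stable in round $j+1$, and the profile decreases lexicographically. There are only $R-1$ profiles, which is a contradiction.

In round $j$ there are at most $w^jn$ pairs $(A_j,t)$ with $t\in A_j$. At most an $\eta$ fraction of them are missed, and each leads to at most $w^{R-j}$ pairs in round $R$. So the sets $A_R$ have total size at most $R\eta w^Rn=n/2$.

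\emph{The edges.} For every set $A_j$ with $j<R$, every center $c$ chosen for it, and every $u\in A_j$ with $d_G(u,c)\le D+2$, put a shortest path from $u$ to $c$ in $F$. This gives $O(n)$ edges. A path of length $\ell\le D$ in $G[B_j]$ lies in some $A_j$. Unless it lies in $B_{j+1}$, one of its vertices is within distance $2$ of a center $c$. In that case $F$ joins its ends through $c$ with at most $\ell+4$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\lceil4/\eps\rceil$. Apply Lemma~\ref{lem:halve}, recurse on the subgraph induced by each set of the family, and let $G'$ consist of all the edges found. The total size of the subproblems halves at each level, so $G'$ has $O(n)$ edges. The ends of every path of length $\ell\le D$ have distance at most $\ell+4$ in $G'$. Cutting a shortest path of length $d$ into such paths gives a route of length at most $d+4\lceil d/D\rceil\le(1+\eps)d+4$. For $d=1$ the route has at most $5$ edges.
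\end{proof}

\section{Lower Bounds}

Both proofs charge edges of the intersection graph to the spanner edges that serve them. It is enough to give constructions of suitable sizes, since disjoint copies and isolated objects supply the other values of $n$.

\begin{theorem}\label{thm:lb3}
There are $n$ convex polygons in the plane for which every $3$-hop spanner of the intersection graph has $\Omega(n\log n/\log\log n)$ edges.
\end{theorem}
\begin{proof}
We construct an intersection graph of subtrees of a rooted tree. To realize it in the plane, place the nodes on a circle in preorder, and replace each subtree by a slight enlargement of its convex hull. Given two disjoint subtrees, one of them has a top node whose descendants avoid the other. These descendants are consecutive on the circle, so the two hulls are disjoint.

Let $q$ be a prime with $L\le q\le2L$. The nodes of the tree are the sequences of at most $L$ points of $\mathbb F_q^2$, so there are $N=q^{2L}$ leaves. For a leaf $z=((a_1,b_1),\dots,(a_L,b_L))$, put
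\[
s_i(z)=a_{i+1}+\dots+a_L.
\]
Moving the $i$-th point of $z$ along the line of slope $s_i(z)$ produces $q$ leaves. Let $\ell_i(z)$ be the subtree that they span. We call it a \emph{spider} of level $i$ and slope $s_i(z)$. It consists of a node of depth $i-1$ and $q$ disjoint \emph{legs}, each running from depth $i$ to a leaf. The spiders of each level partition the leaves. Two distinct spiders share at most one leaf.

Our objects are the spiders and the single leaves, at most $2N$ in all. Let $S$ be a $3$-hop spanner, and consider the $LN$ edges $z\ell_j(z)$. At most $|S|$ of them lie in $S$. At most $2|S|$ are served by a path of length $2$, because its last edge joins two spiders through $z$ and so determines $z$. Each of the others is served by a path $z,\ell_i(z),v,\ell_j(z)$ with $i\ne j$, where $v$ is a spider.

For an edge $v\ell$ of $S$ between spiders, say that the ordered pair $(v,\ell)$ \emph{points to} a leaf $z$ of $\ell$ if either
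\begin{enumerate}
\item[(1)] the leg ending at $z$ is the only leg of $\ell$ that $v$ meets, or
\item[(2)] the level $i$ of $v$ is smaller than that of $\ell$, and $v$ has slope $s_i(z)$.
\end{enumerate}
In case (2), $s_i$ is injective on the leaves of $\ell$. So each ordered pair points to at most two leaves.

Let $J(z,v)=\{j: v\ell_j(z)\in S\}$, suppose that $|J(z,v)|\ge2$, and let $m$ be its largest element. Take any other element $i$. By the Helly property of subtrees, $v$ meets $\ell_i(z)\cap\ell_m(z)$, and hence it meets the leg of $\ell_i(z)$ that ends at $z$. If it meets no other leg, then $(v,\ell_i(z))$ points to $z$. If it meets a second leg, then $v$ has level $i$ and the same line in $\mathbb F_q^2$ as $\ell_i(z)$. This happens for at most one $i$, and then $(v,\ell_m(z))$ points to $z$.

Thus at least $|J(z,v)|-1\ge|J(z,v)|/2$ of the pairs $(v,\ell_j(z))$ point to $z$. Summing over $z$ and $v$, paths of length $3$ serve at most $8|S|$ of our edges. Hence $LN\le11|S|$, and $L=\Theta(\log N/\log\log N)$.
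\end{proof}

\begin{theorem}\label{thm:lb4}
There are $n$ horizontal and vertical segments for which every $4$-hop spanner of the intersection graph has $\omega(n)$ edges.
\end{theorem}
\begin{proof}
Fix $K$ and put $g=K^2$. We hand out the \emph{heights} $1,2,3,\dots$ to residue classes by a depth-first procedure, starting with the class of all integers at depth $1$. A visited class receives the next unused height $i$. If its depth is less than $g$, we then visit, one after another, all residue classes modulo $2^i$ that it contains.

Let $m$ be the last height used, and put $N=2^m$. The heights handed out during the visit to a class form an interval, and the intervals of classes of equal depth are disjoint. Each integer $z$ lies in one class of each depth. Let $i_1(z)<\dots<i_g(z)$ be their heights, so $i_1(z)=1$, and put $i_0(z)=0$. We use the following property.
\begin{quote}
($\ast$) If $i_b(z)\le y\le i_g(z)$, then $y$ lies in the intervals of the first $b$ classes of $z$. So $y$ and $b$ determine $i_1(z),\dots,i_b(z)$ and $z\bmod2^{i_{b-1}(z)}$.
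\end{quote}

For $0\le z<N$, take the vertical segment $\{z\}\times[0,i_g(z)]$, which we also call $z$. For $1\le i\le m$ and $0\le k<N/2^i$, take the horizontal segment $[k2^i,(k+1)2^i-1]\times\{i\}$. There are fewer than $2N$ segments. Their intersection graph is bipartite, so a $4$-hop spanner $S$ is also a $3$-hop spanner.

Let $v_a(z)$ be the horizontal segment that meets $z$ at height $i_a(z)$. Of the $gN$ edges $zv_a(z)$, at most $|S|$ lie in $S$. Each other one is served by a path $z,v,z',v_a(z)$. Let $y$ be the height of $v$, and let $b$ be largest with $i_b(z)\le y$. Call the binary positions from $i_{c-1}(z)$ to $i_c(z)-1$ \emph{block $c$}. The numbers $z$ and $z'$ are distinct and agree in all positions above block $a$. There are three cases.
\begin{enumerate}
\item They also agree in block $a$. Charge the edge $z'v_a(z)$. The height of $v_a(z)$ determines $a$ and the digits of $z$ below block $a$, and $z'$ determines the other digits. So each edge receives at most one such charge.

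\item They differ in block $a$, and $b\le a+K$. Both meet $v$, so $y>i_{a-1}(z)$ and $b\ge a-1$. Charge the edge $zv$. It determines $z$ and $b$, so it receives at most $K+2$ such charges.

\item They differ in block $a$, and $b>a+K$. Charge the edge $vz'$. Let $r$ be a fixed member of the class that received height $y$. By ($\ast$), the numbers $z$ and $r$ have the same first $b$ blocks, and they agree in the first $b-1$ of them. So, in terms of the blocks of $r$, the number $z'$ differs from $r$ in block $a$ and agrees with it in the next $K$ blocks. For a fixed edge $vz'$, at most $g/K=K$ values of $a$ have this property. Each of them determines $z$: its digits in the first $a$ blocks are those of $r$, and its other digits are those of $z'$.
\end{enumerate}
Therefore $K^2N\le(2K+4)|S|$. As $K$ is arbitrary, the number of edges per segment is unbounded.
\end{proof}

\section{Open Problems}

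\begin{enumerate}
\item What is the optimal size of $4$-hop spanners for string graphs? It lies between $\omega(n)$ and $O(n\log n/\log\log n)$. This is now the only number of hops for which the order of growth is unknown.
\item Can the constant in Theorem~\ref{thm:main} be made polynomial in $h$ and $1/\eps$? Can $\eps$ be taken to be $0$, perhaps with a larger additive term?
\item Does Theorem~\ref{thm:3hop} hold over all hosts with an excluded minor? Does Theorem~\ref{thm:main} hold for all graphs that exclude a fixed induced minor?
\end{enumerate}

\end{document}
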